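\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hB}{\hat{\mathcal{B}}}
\newcommand{\bB}{\bar{\mathcal{B}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Pentagons and the Ladder Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kneissler modelled the quotients of the ladder filtration of tri-/univalent
graphs by Feynman graphs and showed that many short cycles vanish in them.
A short, self-contained proof of this theorem is given. One formula for a
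pentagon, obtained from three linear equations, yields the square-tunnelling
relation and disposes of all the listed cycles through a photon edge at once.
It also gives Kneissler's upper bound for $\dim\cB_m^u$.
\end{abstract}

\setcounter{section}{-1}
\section{Definitions and earlier results}

We use the setting of Kneissler's articles \cite{K1,K2,K3}. A \emph{diagram} of
degree $m$ is a connected graph with $2m$ vertices of valency $1$ or $3$, with
a cyclic order at each trivalent vertex. An edge leading to a univalent vertex
is a \emph{leg}.

A \emph{$k$-ladder} consists of two paths of $k$ vertices each, the
\emph{rails}, joined by $k$ \emph{rungs}. Its vertices are oriented as in the
plane. The four remaining half-edges are its \emph{ends}, and two ends at the
same outer rung are \emph{neighbours}. The word \emph{ladder} by itself implies
$k\ge2$, and a $2$-ladder is a \emph{square}. Joining both ends of one rail of
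a $k$-ladder to a new trivalent vertex gives Vogel's graph $x_k$ ($k\geq1$),
which has three ends. The triangle is called $t$.

\begin{definition}
$\cB_m^u$ is the $\Q$-vector space spanned by the diagrams of degree $m$ with
$u$ univalent vertices, modulo the antisymmetry relation (AS) and the Jacobi
relation (IHX). Its quotient $\hB_m^u$ is defined by the further relation (x):
a diagram that contains some $x_k$ is zero.
\end{definition}

\noindent
The following square-tunnelling relation is the main result of \cite{K1}. We
do not assume it; a new proof is given in Section \ref{sec0}.

\setcounter{theorem}{-1}
\begin{theorem}\label{th0}
If a diagram contains a $j$-ladder and a $k$-ladder that are disjoint, with
$j\ge4$ and $k\ge2$, then changing their lengths to $j-2$ and $k+2$ preserves
its class in $\hB_m^u$.
\end{theorem}

\section{Introduction}

The proof of the main theorem of \cite{K3}, Theorem \ref{th1} below, goes
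through a list of cycles with several different arguments. It also imports
Theorem \ref{th0} and two further identities from a long computation in an
algebra of graphs with six ends \cite[Section 4]{K1}. The hardest case is the
pentagon with one photon edge. We know of no other proof; the recent paper
\cite{KS} notes how little this calculus has been used since the work of Vogel
and Kneissler.

Here the order is reversed. We evaluate the pentagon first, directly from a
four-term relation (Lemma \ref{pent}). Theorem \ref{th0} then follows from the
mirror symmetry of the $3$-ladder, and all the cycles with a photon edge are
treated by a single argument. The remaining difficult cycle, a triangle of
three ladders, is handled by division by a Vandermonde polynomial. The proofs
of Theorems \ref{th0} and \ref{th1} use nothing but (AS), (IHX) and (x).

Several ingredients are borrowed. Lemma \ref{lad} is from \cite{K1}, with a
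partly different proof, and Lemma \ref{flype} is the flyping trick of
\cite{K3}. The commutation used in Section \ref{sectri} is the one behind the
relations $R_n=0$ of \cite{K1}. The operator $\Psi$ is the Casimir operator
used by Vogel \cite{Vo}, who, as we recall, also works with commuting rung
operators on graphs with six ends. The counting in Section \ref{sec2} follows
\cite{K2,K3}.

\subsection{The ladder filtration}

Order $\mathbf Z^3$ lexicographically. Put $\delta(0)=\delta(1)=0$ and
\[
\delta(2f+2)=(f,0,1),\qquad \delta(2f+3)=(f,1,0)\qquad(f\ge0).
\]
For a diagram $\Gamma$, let $\delta(\Gamma)$ be the sum of $\delta(k)$ over the
lengths $k$ of its maximal ladders. The three entries count the \emph{free
squares}, the odd ladders and the even ladders of $\Gamma$.

\begin{definition}
$\cF_{f,o,e}\hB_m^u$ is the span of the diagrams with
$\delta(\Gamma)\succeq(f,o,e)$, and $\cG_{f,o,e}\hB_m^u$ is its quotient by the
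span of those with $\delta(\Gamma)\succ(f,o,e)$. The set $T(m,u)$ consists of
the triples of non-negative integers with $4f+6o+4e\le 2m-u$ and
$2f+2o+e\le m-u+1$, where $f=0$ is required if $o=e=0$.
\end{definition}

\noindent
The maximal ladders of a non-zero diagram are disjoint (Lemma \ref{disj}).
Counting vertices and loops shows that its triple lies in $T(m,u)$.

\subsection{Feynman graphs}

\begin{definition}
A \emph{Feynman graph} is a connected graph with vertices of valency $1$, $3$
or $4$ in which some pairwise disjoint edges, each joining two trivalent
vertices, are marked as \emph{photon edges}. Their endpoints are \emph{photon
vertices}. The other edges and the other trivalent vertices are \emph{normal}.
Only normal vertices carry a cyclic order. The space $\cC_{m,u,o,e}$ has as a
basis the Feynman graphs with $u$ univalent vertices, $o$ photon edges, $e$
tetravalent vertices and $2m-u-6o-4e$ normal vertices.
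\end{definition}

\noindent
We describe a cycle in a Feynman graph by a word, read up to rotation and
reversal. The letter $N$ is a normal vertex. The letter $S$ is a tetravalent
vertex, or a photon vertex whose photon edge is not on the cycle. The letter
$\Phi$ is a photon edge on the cycle together with its two endpoints, so it
contributes $2$ to the length.

\section{Results}

For a Feynman graph $G$, the diagram $r(G)$ has a square in place of each
tetravalent vertex and a $3$-ladder in place of each photon edge. The two
normal edges at a photon vertex become neighbouring ends. The operation $s$
lengthens an arbitrary ladder of a diagram by two rungs.

\begin{theorem}[{\cite[Theorem 1]{K3}}]\label{th1}
For $(f,o,e)\in T(m+2f,u)$, the map $s^f\circ r$ induces a well-defined
epimorphism
$\varphi_f:\cC_{m,u,o,e}\to\cG_{f,o,e}\hB_{m+2f}^u$. Its kernel contains
\begin{itemize}
\item the relations {\rm(AS)} and {\rm(IHX)} at normal vertices;
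\item the relation {\rm(LIHX)}: the sum over the three ways of distributing
four normal edges in pairs to the endpoints of a photon edge;
\item the relations {\rm(4T$_a$)} and {\rm(4T$_b$)}: the consistently signed
sum over the four ways of attaching an edge to one of the normal edges that
leave a tetravalent vertex or a photon edge;
\item every graph with a cycle from the following table.
\end{itemize}
\[
\begin{array}{c|l|l}
\text{length}&\text{without photon edge}&\text{with photon edge}\\ \hline
1&N,\ S&\\
2\ (\text{if }m>2)&NN,\ SN,\ SS&\Phi\\
3&NNN,\ SNN,\ SSN,\ SSS&\Phi N,\ \Phi S\\
4&NNNN,\ SNNN&\Phi NN,\ \Phi SN,\ \Phi SS,\ \Phi\Phi\\
5&NNNNN&\Phi NNN,\ \Phi\Phi N
\end{array}
\]
\end{theorem}

\begin{remark}
The first three rows contain all cycles of length at most $3$. In \cite{K3} the
relations and the longer cycles are given by figures, which were not available
to us. We have read them off from the case-by-case discussion in the text.
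With both meanings of $S$, the rows contain $3$, $7$, $13$, $10$ and $3$ types,
which are the numbers in \cite{K3}.
\end{remark}

\subsection{Upper bounds for $\dim\cB_m^u$}

Put $q_n=\lfloor n^2/12+1/2\rfloor$.

\begin{theorem}[{\cite[Theorem 2]{K3}}]\label{th2}
Suppose that $\dim\cG_{f,o,e}\hB_{j+2f}^u\le\mu_{j,u,o,e}$ for all $f$, $j$,
$o$, $e$. Then for $m\ge u\ge0$
\[
\dim\cB_m^u\;\le\;\sum_{j=u}^m\Big((1+q_{m-j})\,\mu_{j,u,0,0}
+q_{m-j+3}\sum_{o+e\ge1}\mu_{j,u,o,e}\Big)+q_{m-6}\,\delta_{u,4}.
\]
Here $\delta_{u,4}$ is the Kronecker symbol, and the inner sum is restricted by
$6o+4e\le2m-u$ and $2o+e\le m-u+1$.
\end{theorem}

\section{Proof of Theorem \ref{th0}}\label{sec0}

\subsection{Pieces of diagrams as matrices}

We write pieces of diagrams like expressions in a Lie algebra with an invariant
scalar product. Small letters label ends, $\langle[x,y],z\rangle$ is a
trivalent vertex, and summing over a letter joins the two ends that carry it.
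If an unsummed letter occurs several times, we average over the permutations of
these ends. This is only a notation for graphs, in which (AS) and (IHX) become
antisymmetry and the Jacobi identity. Applying (IHX) at every vertex of a piece
$U$ without univalent vertices gives the familiar Kirchhoff law
\cite[Section 5.2]{CDM}:
\begin{equation}\tag{K}
\sum_i U(z_1,\dots,[x,z_i],\dots,z_n)=0 .
\end{equation}

A piece with two distinguished ends $p,q$ is a \emph{matrix} $M$ with entries
$M_{pq}$. Products, transposes and traces mean joining, exchanging and closing
these ends. The matrix $xy^T$ is a pair of strands, from $x$ to $p$ and from
$y$ to $q$. We write $X=\ad x$, $Y=\ad y$, $C=\ad c$ and so on, so that
\[
X_{pq}=\langle p,[x,q]\rangle,\qquad X^T=-X,\qquad [X,Y]=\ad[x,y].
\]
The operator $\Psi(M)=\sum_a AMA$ adds a rung. It commutes with transposition
and satisfies
\begin{equation}\label{psi}
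\Psi(xy^T)=XY,\qquad \tr(\Psi(M)M')=\tr(M\Psi(M')),\qquad
[X,\Psi(M)]=\Psi([X,M]).
\end{equation}
In the first equation both sides have the entries
$\langle[x,p],[q,y]\rangle$, and the last equation is (K).

From now on we calculate modulo (x). A \emph{bubble} (a double edge) next to a
trivalent vertex is $x_1$, and $x_1=2t$ by (IHX). Hence the triangles $\Psi(X)$
and $\tr(XYZ)$ vanish. The bubbles $\Psi(1)$ and $\tr(XY)$ vanish in every
connected piece that has a further trivalent vertex.

\subsection{Even and odd ladders}

The $k$-ladder with rails from $x$ to $p$ and from $y$ to $q$ is
\[
L_k(x,y|p,q)=\Psi^k(xy^T)_{pq}=L_k(y,x|q,p)=L_k(p,q|x,y).
\]
Let $k\ge2$. Since $\Psi^2(xy^T-yx^T)=\Psi(\ad[x,y])=0$, neighbouring ends may
be exchanged. So a cycle can pass through a ladder in just two ways, given by
the matrices
\[
S_k(c,d)_{pq}=L_k(c,d|p,q),\qquad \Phi_k(c,d)_{pq}=L_k(c,p|d,q).
\]
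The matrix $S_k(c,d)=\Psi^k(cd^T)$ is symmetric. By \eqref{psi} and (x),
\begin{equation}\label{basic}
\tr(S_k(c,d)XY)=L_{k+1}(c,d|x,y),\qquad \tr(\Phi_k(c,d)X)=0 .
\end{equation}
Apply (K) to $L_k(c,p|d,x)$, with $q$ as the attached edge. The four terms are
the $(p,q)$-entries in
\begin{equation}\tag{4T}
\Phi_k(c,d)X+\Phi_k(c,x)D=-S_k(d,x)C+\ad\big(S_k(d,x)c\big).
\end{equation}

\begin{lemma}\label{lad}
For even $k\ge2$, the ladder $L_k$ is symmetric in all four ends. For odd
$k\ge3$ we have $\Phi_k=-\frac12S_k+W_k$ with an antisymmetric matrix $W_k$,
and
\begin{equation}\label{LI}
\tr(W_k(c,d)XY)=0,\qquad \tr(\Phi_k(c,d)XY)=-\tfrac12L_{k+1}(c,d|x,y).
\end{equation}
\end{lemma}

\begin{proof}
The square $L_2(x,y|p,q)=\tr(XYQP)$ is invariant under rotation and under the
exchange of neighbours, so it is symmetric.

Let $k$ be odd and $L_{k-1}$ symmetric. Apply (K) to $L_{k-1}([a,c],d,p,q)$,
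attaching $a$, and sum over $a$. One term contains a bubble, and the others
give
\begin{equation}\tag{LIHX}
L_k(c,d|p,q)+L_k(c,p|d,q)+L_k(c,q|d,p)=0 .
\end{equation}
This says that $\Phi_k+\Phi_k^T=-S_k$. Transposing and using \eqref{basic}, we
get
\[
2\tr(W_kXY)=\tr(W_k[X,Y])=\tr(\Phi_k\ad[x,y])=0,
\]
and \eqref{LI} follows. Now multiply (4T) by $Y$ and take the trace. The last
term becomes a bubble, so
\[
L_{k+1}(c,d|x,y)+L_{k+1}(c,x|d,y)=2L_{k+1}(d,x|c,y).
\]
Thus each of the three pairings of the ends gives the mean of the other two.
They are therefore equal, and $L_{k+1}$ is symmetric.
\end{proof}

\subsection{The pentagon}

\begin{lemma}\label{pent}
For odd $k\ge3$,
\[
\tr\big(\Phi_k(c,d)X^3\big)=\tfrac34\,L_{k+1}([c,d],x,x,x).
\]
\end{lemma}

\begin{proof}
Write $L=L_{k+1}$, which is symmetric, and $\theta=L([c,d],x,x,x)$. By (K),
\[
L([c,x],d,x,x)=-\theta/3,\qquad L([d,x],c,x,x)=\theta/3 .
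\]
Put $F(d;x,y,z)=\tr(\Phi_k(c,d)XYZ)$. Multiply (4T) by $YZ$ and take the trace.
The last term becomes a triangle. Moreover, transposition gives
\[
2\tr(S_kCYZ)=\tr\big(S_k(CYZ-ZYC)\big)
=\tr\big(S_k([C,Y]Z+Y[C,Z]+[Y,Z]C)\big).
\]
Hence, by \eqref{basic},
\[
F(d;x,y,z)+F(x;d,y,z)
=-\tfrac12\big(L(d,x,[c,y],z)+L(d,x,y,[c,z])+L(d,x,[y,z],c)\big).
\]
The first two equations below are special cases of this, and the third is
\eqref{LI}:
\begin{align*}
F(d;x,x,x)+F(x;d,x,x)&=\theta/3,\\
2F(x;x,d,x)&=-\theta/2,\\
F(x;d,x,x)-F(x;x,d,x)&=-\tfrac12L(c,x,[d,x],x)=-\theta/6 .
\end{align*}
So $F(d;x,x,x)=(\frac13+\frac14+\frac16)\theta=\frac34\theta$.
\end{proof}

\subsection{Square tunnelling}\label{sectun}

Take $k=3$ in Lemma \ref{pent}, multiply by $(Y^3)_{dc}$ and sum over $c$ and
$d$. Since $\langle a,[c,d]\rangle=-A_{cd}$ and $\tr(AY^3)=L_2(a,y,y,y)$, we
obtain
\[
\sum_{c,d,p,q}L_3(c,p|d,q)\,(X^3)_{qp}\,(Y^3)_{dc}
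=-\tfrac34\sum_aL_4(a,x,x,x)\,L_2(a,y,y,y).
\]
Exchanging the rails of $L_3$ shows that the left side is symmetric in $x$ and
$y$. Therefore
\begin{equation}\label{tun}
\sum_aL_4(a,x,x,x)\,L_2(a,y,y,y)=\sum_aL_2(a,x,x,x)\,L_4(a,y,y,y).
\end{equation}
Both ladders are symmetric, so the averaging over the ends has no effect. Thus
a $4$-ladder and a square may be exchanged whenever an edge joins them.

By passing to subladders, it suffices to prove Theorem \ref{th0} for $j=4$ and
$k=2$. We use induction on the length of a shortest path between the two
ladders. Length $1$ is \eqref{tun}. If the path is longer, use (K) to move its
first inner vertex to the other three ends of the first ladder. This works in
the same way before and after the exchange, and in each of the three resulting
terms the path is shorter. \qed

\begin{remark}
The argument also applies when the legs are labelled. So the hypothesis of
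strong connectivity in \cite[Theorem 2]{K1} can be dropped, which answers a
question asked there.
\end{remark}

\section{Proof of Theorem \ref{th1}}

\subsection{The maps $\varphi_f$}

Call a ladder \emph{shorted} if two of its ends are joined to each other or
meet in a trivalent vertex. A diagram with a shorted ladder vanishes. Indeed,
$\tr S_k$ contains a bubble, $\tr\Phi_k$ is a multiple of $\tr S_k$ by Lemma
\ref{lad}, $\tr(S_kX)=0$ by symmetry, and $\tr(\Phi_kX)=0$ by (x).

\begin{lemma}\label{disj}
If a square meets a ladder $L$ and is not contained in it, then either their
union is a longer ladder or $L$ is shorted. The maximal ladders of a non-zero
diagram are pairwise disjoint.
\end{lemma}

\begin{proof}
The square contains a path outside $L$ that joins two ends of $L$ and has at
most two inner vertices. If it has fewer than two, $L$ is shorted. If it has
two, the fourth side of the square is an outer rung of $L$ (any side, if $L$ is
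a square), and the path extends $L$. So in a non-zero diagram a maximal ladder
contains every square that meets it, and hence every ladder that meets it.
\end{proof}

\begin{lemma}\label{count}
If $\Gamma$ contains disjoint ladders of lengths $k_1,\dots,k_n$, then
$\delta(\Gamma)\succeq\sum\delta(k_i)$.
\end{lemma}

\begin{proof}
Assign each of them to a maximal ladder that contains it, and use
\begin{equation}\label{delta}
\delta(k+1)\succ\delta(k),\qquad \delta(j+k)\succ\delta(j)+\delta(k)
\qquad(j,k\ge2).\qedhere
\end{equation}
\end{proof}

By the symmetries of ladders, the choices in $r$ do not affect the class in
$\hB$. For $s$, take two distinct squares of a diagram. By Lemma \ref{disj}
they are disjoint, or form a $3$-ladder, or are both shorted. In each case,
replacing one or the other by a given even ladder yields the same class; the
first case is Theorem \ref{th0}. Working backwards from the last step, we see
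that $s^f$ amounts to replacing a single square by $L_{2f+2}$, and that any
square may be used.

Thus $s^f(r(G))$ is well defined, and we may distribute the $f$ free squares as
we like among the ladders that come from $G$. The result lies in $\cF_{f,o,e}$
by Lemma \ref{count}, which defines $\varphi_f$. Conversely, let $\Gamma$ be a
non-zero diagram with $\delta(\Gamma)=(f,o,e)$. Contract its disjoint maximal
ladders to tetravalent vertices and photon edges, according to parity. The
resulting graph is mapped to $\pm\Gamma$, so $\varphi_f$ is onto.

The relations (AS), (IHX) and (LIHX) are mapped to the relations of the same
names, and (4T$_a$) and (4T$_b$) are mapped to (K).

It remains to treat the cycles. If two letters $S$ in a word of the table
belong to the same photon edge, then they are adjacent on the cycle and the
ladder is shorted. So we may assume that different letters give disjoint
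ladders. The cycle then becomes a trace, with a factor $\ad z$ for each $N$, a
factor $S_k$ for each $S$ and a factor $\Phi_k$ with odd $k$ for each $\Phi$.
Ladders away from the cycle will not be touched. By Lemma \ref{count} it
therefore suffices to rewrite the trace in terms of pieces whose ladders have a
greater sum of triples $\delta$.

\subsection{Easy cycles}\label{seceasy}

\begin{lemma}\label{flype}
Let $M$ be symmetric and $n$ odd, or $M$ antisymmetric and $n\ge2$ even. Then
$\tr(MZ_1\cdots Z_n)$ is a linear combination of traces of the same form with
$n-1$ factors after $M$.
\end{lemma}

\begin{proof}
Transposition gives $2\tr(MZ_1\cdots Z_n)=\tr(M(Z_1\cdots Z_n-Z_n\cdots Z_1))$.
Reorder the second product, using $[Z_i,Z_j]=\ad[z_i,z_j]$.
\end{proof}

The cycle $N$ vanishes by (AS), the cycles $S$ and $SN$ are shorted ladders,
and $NNN$ is a triangle. The cycle $NN$ is a bubble, and for $m>2$ the diagram
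has a further trivalent vertex.

The cycle $NNNN$ is an additional square. The cycles $SNN$ and $SS$ give
$L_{k+1}$ and $\tr(S_jS_k)=L_{j+k}$, so \eqref{delta} applies. Lemma
\ref{flype} reduces $NNNNN$ to $NNNN$, and $SNNN$ to $SNN$. Finally, $SSN$
reduces to $SS$, because
\[
2\tr(S_jS_kX)=\tr(S_j[S_k,X]),\qquad
[X,S_k(c,d)]=S_k([x,c],d)+S_k(c,[x,d]).
\]

\subsection{Triangles of ladders}\label{sectri}

For $i=1,2,3$ let $M_i=\frac12(c_id_i^T+d_ic_i^T)$. Let $\alpha,\beta,\gamma$
be the commuting operators that replace $M_1,M_2,M_3$, respectively, by their
images under $\Psi$. Put
\[
\Delta=\tr(M_1M_2M_3),\qquad \Pi=\sum_{a,b}(M_3)_{ab}\tr(M_2AM_1B).
\]
Both are symmetric in the three matrices. For $\Delta$ this follows by
transposition. The piece $\Pi$ consists of two vertices joined through the
three $M_i$, and a permutation changes both orientations by the same sign. The
cycle $SSS$ is $\alpha^{k_1}\beta^{k_2}\gamma^{k_3}\Delta$ with all $k_i\ge2$.

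By \eqref{psi}, the operator
\[
\partial M=\sum_{a,b}(M_3)_{ab}[A,[B,M]]
=\Psi(M_3)M+M\Psi(M_3)-2\sum_{a,b}(M_3)_{ab}AMB
\]
commutes with $\Psi$. So $\alpha$ and $\beta$ agree on
$\tr(M_2\,\partial M_1)=2(\gamma\Delta-\Pi)$. Together with the same statement
for $M_1$ and $M_3$ exchanged, this gives
\[
(\alpha-\beta)(\gamma\Delta-\Pi)=0,\qquad
(\gamma-\beta)(\alpha\Delta-\Pi)=0 .
\]
Eliminating $\Pi$, we find
\[
(\alpha-\beta)(\alpha-\gamma)(\beta-\gamma)\,\Delta=0 .
\]
The leading monomial of this polynomial is $\alpha^2\beta$. Division by it
expresses $\alpha^{k_1}\beta^{k_2}\gamma^{k_3}\Delta$ through monomials of the
same degree in which some exponent is at most $1$. No power of a single
variable occurs, so all pieces remain connected.

Take one of these monomials. Its other two exponents satisfy
$j_1+j_2\ge k_1+k_2+k_3-1$. Write $\sum\delta(k_i)=(f_0,o_0,e_0)$ and
$\delta(j_1)+\delta(j_2)=(f_1,o_1,e_1)$. Then
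\[
2f_1+o_1\;\ge\;j_1+j_2-4\;>\;k_1+k_2+k_3-6\;=\;2f_0+o_0 .
\]
Since $o_1\le2$, this forces $f_1\ge f_0$. If $f_1=f_0$, it forces $o_1>o_0$.
In both cases the triple has increased.

\subsection{Cycles with a photon edge}

\begin{lemma}\label{W}
For odd $k\ge3$ and $0\le n\le4$, the piece $\tr(W_k(c,d)Z_1\cdots Z_n)$ is a
linear combination of pieces that contain a $(k+1)$-ladder.
\end{lemma}

\begin{proof}
For $n\le2$ it is zero, by antisymmetry, (x) and \eqref{LI}. For $n=3$ we may
therefore symmetrize $Z_1Z_2Z_3$. The symmetrized product is an antisymmetric
matrix, so $W_k$ may be replaced by $\Phi_k$, and Lemma \ref{pent} applies.
Lemma \ref{flype} reduces $n=4$ to $n=3$.
\end{proof}

Take a cycle from the right column of the table. Put all $f$ free squares on
the ladder of one of its photon edges, which then has length $k=2f+3$, and
write $\Phi_k=-\frac12S_k+W_k$.

The term with $S_k$ is the image of a Feynman graph in which this letter $\Phi$
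has become $S$. The new word is shorter and is again in the table, so the term
vanishes by induction on the length.

In the term with $W_k$, forget the other ladders and count the trivalent
vertices on the rest of the cycle. There is one for each $N$, two for each $S$
(an outer rung) and three for a second $\Phi$ (a rail of a $3$-ladder). For
every word in the column the total is at most $4$. By Lemma \ref{W}, the term
is a combination of diagrams with a $(2f+4)$-ladder. These have more than $f$
free squares, so they vanish in $\cG_{f,o,e}$. \qed

\section{Proof of Theorem \ref{th2}}\label{sec2}

We use the following results of Vogel \cite{Vo}. Inserting $t$ or $x_n$ at a
trivalent vertex of a connected diagram, with labelled or unlabelled legs,
gives a class modulo (AS) and (IHX) that does not depend on the vertex. These
operations commute and have degrees $1$ and $n$. We have $x_1=2t$ and
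$x_2=t^2$, and each $x_n$ with even $n$ is a polynomial in $t$ and the $x_j$
with odd $j$.

Fix $u$, and let $\cB$ be the part of $\bigoplus_m\cB_m^u$ spanned by diagrams
with a trivalent vertex. This omits only the single edge, which has $m<u$. Put
$\bB=\cB/t\cB$. Let $R$ be the algebra of operators on $\bB$ generated by the
$x_n$ with $n\ge3$, and let $\fm$ be the ideal they generate. Then
$\bB/\fm\bB$ is the quotient $\hB$ of $\cB$ by (x).

\subsection{Tunnelling modulo $t$}

Let $L_4^*$ be the average of $L_4$ over all permutations of its ends. Inserting
$x_n$ adds $n$ loops. So an identity modulo (x) between connected pieces with
three loops holds modulo $t$, up to $x_3$ times a combination of trees. Lemmas
\ref{lad} and \ref{pent} therefore give, modulo $t$,
\begin{equation}\label{modt}
L_4^*=L_4+x_3\tau,\qquad
\tr(\Phi_3(c,d)X^3)=\tfrac34L_4^*([c,d],x,x,x)+\lambda\,x_3(X^3)_{cd}.
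\end{equation}
Here $\tau$ is a combination of trees with two trivalent vertices, and
$\lambda\in\Q$. We have used that, by (AS), every tree with ends $c,d,x,x,x$ is
a multiple of $(X^3)_{cd}$.

In the calculation of Section \ref{sectun} the additional term becomes
$\lambda x_3\tr(X^3Y^3)$, which is symmetric in $x$ and $y$. Also, $L_2$ is
symmetric modulo $t$. So \eqref{tun} holds modulo $t$ with $L_4^*$ in place of
$L_4$, and the same induction along a path proves:
\begin{quote}
If a diagram contains two disjoint squares, then replacing one or the other by
$L_4^*$ gives the same element of $\bB$.
\end{quote}

For $n\ge3$, let $y_n$ be $x_n$ with its last two rungs replaced by $L_4^*$. By
(IHX), the tree part $\tau$ is a combination of a single rung and a tree that
forms a triangle with the preceding rung. Hence
$y_n=x_{n+2}+\kappa\,x_3x_{n-1}$ in $R$, for some $\kappa\in\Q$.

Suppose that $\Gamma$ has a square and a trivalent vertex outside it. Let
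$\Gamma^*$ be $\Gamma$ with this square replaced by $L_4^*$. Inserting $x_n$ at
the outside vertex, we obtain
\begin{equation}\label{shift}
x_n\Gamma^*=y_n\Gamma\qquad\text{in }\bB\quad(n\ge3).
\end{equation}

\subsection{Counting generators}

Apply \eqref{shift} to the last square of an inserted $x_j$, where $j\ge3$.
This gives $x_ny_j=y_nx_j$, so $x_nx_{j+2}\equiv x_{n+2}x_j$ modulo $\fm^3$.
Hence, modulo $\fm^{b+1}$, a product of $b$ generators with odd indices equals
some $x_3^{b-1}x_{3+2a}$. As $R$ is graded, the monomials $x_3^{b-1}x_{3+2a}$
with $a\ge0$ and $b\ge1$ span $\fm$. The number of those of degree at most
$n$, for $n\ge0$, is the coefficient of $z^n$ in
$z^3/((1-z)(1-z^2)(1-z^3))$. This is the number of partitions of $n$ into three
parts, namely $q_n$. The same series gives
$1+q_n+\lfloor n/2\rfloor=q_{n+3}$.

In every filtration quotient of $\hB$ choose a basis consisting of diagrams
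with the corresponding triple, and let $E$ be the union of these bases. By
induction on the degree, $E$ generates $\bB$ over $R$. Let $E_0\subset E$
consist of the diagrams without free squares, together with the diagram
$\omega$ formed by a $4$-ladder and four legs, if it lies in $E$.

Any other $\Gamma\in E$ has a $4$-ladder, which is not shorted, and so it has a
trivalent vertex outside this ladder. Let $\Gamma'$ and $\Gamma''$ be obtained
by replacing the ladder by $L_2$ and by $\tau$. By \eqref{modt} and
\eqref{shift},
\[
x_n\Gamma=y_n\Gamma'-x_3x_n\Gamma''\qquad(n\ge3).
\]
Both $\Gamma'$ and $\Gamma''$ have smaller degree than $\Gamma$. By induction
on this degree, $\fm\bB$ is spanned by $\fm E_0$. Consequently $\cB$ is spanned
by the elements
\[
t^i\,\Gamma\quad(\Gamma\in E),\qquad\qquad
t^i\,x_3^{b-1}x_{3+2a}\,\Gamma\quad(\Gamma\in E_0).
\]

At most $\mu_{j,u,o,e}$ elements of $E$ have triple $(f,o,e)$ and degree
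$j+2f$. For these $j\ge u$: otherwise $(f,o,e)\in T(j+2f,u)$ forces
$f=o=e=0$ and $j=u-1$, so the diagram is a tree and vanishes by (AS).

Now count in degree $m$. An element with $f=0$ contributes $1+q_{m-j}$
generators. An element with $f\ge1$ has $o+e\ge1$ and contributes one generator
$t^i\Gamma$ if $j+2f\le m$. This allows $\lfloor(m-j)/2\rfloor$ values of $f$.
So the coefficient of $\mu_{j,u,o,e}$ is $1+q_{m-j}$ for $o=e=0$, and
$q_{m-j+3}$ otherwise. Only pairs $(o,e)$ in the stated range occur, since the
triples lie in $T(j+2f,u)$. Finally, $\omega$ has $u=4$ and degree $6$, and it
contributes at most $q_{m-6}$ further generators. \qed

\end{document}
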